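\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\numberwithin{equation}{section}

\newcommand{\Xset}{\mathsf{X}}
\newcommand{\Xsigma}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cset}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PE}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\rate}{\mathbf{r}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Subgeometric adaptive MCMC: a short proof]{A short proof of the limit
theorems for adaptive MCMC algorithms with subgeometric kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J05, 60F15, 65C05}
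\keywords{Adaptive Markov chain Monte Carlo, drift condition, strong law of
large numbers.}

\begin{abstract}
This note gives short, self-contained proofs of the two limit theorems of
Atchad\'e and Fort for adaptive MCMC algorithms with subgeometric kernels: the
convergence of the marginals and the strong law of large numbers. Both come
from one inequality, of which we take the expectation in the first case and the
time average in the second. The tails in the strong law are controlled by
capping the drift function at the level $k^{1/3}$ at time $k$. The argument
needs no minorization condition, and it requires the kernels to converge in
total variation only.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the long-run behavior of adaptive Markov chain
Monte Carlo (MCMC) algorithms. Such an algorithm has at its disposal a family
of kernels $\{P_\theta,\theta\in\Theta\}$, each of which samples from a target
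distribution $\pi$. It draws $X_{n+1}$ from $P_{\theta_n}(X_n,\cdot)$ and then
revises the parameter in the light of what it has seen. The sequence
$\{X_n, n\geq 0\}$ is in general not a Markov chain, so the usual ergodic
theorems do not apply to it.

\citet{AF10} proved two theorems that require neither geometric ergodicity of
the kernels nor a rate for the decay of the adaptation. The first states that
the law of $X_n$ converges to $\pi$. The second, which takes up most of their
proofs, is a strong law of large numbers: under a drift condition
$P_\theta V\leq V-cV^{1-\alpha}+b\un_\Cset$, the averages
$n^{-1}\sum_{k=1}^n f(X_k)$ converge almost surely to $\pi(f)$ when
$|f|\leq V^\beta$ and $\beta<1-\alpha$. They obtain it from the resolvent of
the adaptive chain, with a discount factor that varies with $n$. The resolvent
is estimated by coupling along a sequence of delayed return times, and the
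resulting martingale array is handled by an extension of the
Chow--Birnbaum--Marshall inequality.

We prove both theorems, with no additional hypothesis and for the same classes
of functions. Two observations make the proof of the strong law short. First,
a bounded term of an ergodic average can be replaced by its forecast made a
\emph{fixed} number of steps earlier, at no cost in the limit. No approximate
solution of the Poisson equation is then needed. Second, the drift inequality
survives when $V$ is capped at a slowly growing level. The capped process has
small increments, and this turns the drift inequality into an almost sure bound
on the tails of the empirical measure. The only limit theorems we rely on,
beyond those of integration theory, are the convergence of $L^2$-bounded
martingales and Kronecker's lemma.

Section~\ref{sec:results} contains the assumptions, the theorems and a
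comparison with earlier work. Two special cases are recorded in
Section~\ref{sec:examples}. The proofs are in Section~\ref{sec:proofs}.

\section{Statement of the results and discussion}\label{sec:results}

\subsection{Notations}
The setting is that of \citet{AF10}; we cite their results with the numbering
of the arXiv version. The spaces $\Xset$ and $\Theta$ carry countably generated
$\sigma$-fields, that of $\Xset$ being $\Xsigma$. All functions are measurable.
We write $\|\mu\|_\tv\eqdef\sup_{|f|\leq 1}|\mu(f)|$ and
$\|\mu\|_W\eqdef\sup_{|f|\leq W}|\mu(f)|$, and $\mathcal{L}_W$ is the set of
functions $f$ with $\sup|f|/W<\infty$. A supremum over the empty set is $0$.

An adaptive chain is a non-homogeneous Markov chain
$\{(X_n,\theta_n),n\geq0\}$ on $\Xset\times\Theta$ whose transition kernels
$\{\bar P(n;\cdot,\cdot),n\geq 0\}$ satisfy
$\bar P(n;(x,\theta),A\times\Theta)=P_\theta(x,A)$. In particular
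$P_\theta(x,A)$ is jointly measurable in $(x,\theta)$. Let
$\PP^{(l)}_{x,\theta}$ be the law of the chain that starts at $(x,\theta)$ and
uses the kernels $\{\bar P(l+n;\cdot,\cdot),n\geq 0\}$. Let
$\PP=\PP_{\xi_1,\xi_2}$ be the law of the chain with $l=0$ and initial
distribution $\xi_1\otimes\xi_2$. We denote the natural filtration by
$\{\F_k,k\geq0\}$ and set $\PE_k\eqdef\PE[\,\cdot\,|\F_k]$. Thus
\begin{equation}\label{eq:step}
\PP(X_{k+1}\in A\,|\,\F_k)=P_{\theta_k}(X_k,A)\,,\qquad A\in\Xsigma,\ k\geq 0\,.
\end{equation}
The amount of adaptation is measured by
\[
D(\theta,\theta')\eqdef\sup_{x\in\Xset}
\|P_\theta(x,\cdot)-P_{\theta'}(x,\cdot)\|_\tv\,,\qquad
\Delta_k\eqdef D(\theta_k,\theta_{k-1})\in[0,2]\,.
\]
As in \citet{AF10}, $D$ is understood to be measurable. Given a function
$V:\Xset\to[1,\infty)$ and a probability measure $\pi$, we put
\[
V_k\eqdef V(X_k)\,,\qquad
\rho_N(d)\eqdef\sup_{\{V\leq d\}\times\Theta}\|P^N_\theta(x,\cdot)-\pi\|_\tv\,.
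\]

\subsection{Convergence of the marginals}
For $\Cset\in\Xsigma$, let $\tau_\Cset\eqdef\inf\{n\geq1: X_n\in\Cset\}$.

\begin{description}
\item[A1] There are a function $V:\Xset\to[1,\infty)$, a set $\Cset\in\Xsigma$
and a probability measure $\pi$ with the following properties.
\begin{enumerate}[(i)]
\item $R\eqdef\sup_l\sup_{\Cset\times\Theta}
\PE^{(l)}_{x,\theta}[\rate(\tau_\Cset)]<\infty$, where $\rate$ is positive and
non-decreasing, $\sum_n1/\rate(n)<\infty$ and $\rate(\infty)=\infty$.
\item $\sup_{\Xset\times\Theta}V(x)^{-1}\|P_\theta^n(x,\cdot)-\pi\|_\tv\to0$
as $n\to\infty$.
\item $P_\theta V\leq V$ on $\Cset^c$ for every $\theta$, and
$B\eqdef\sup_{\Cset\times\Theta}\{P_\theta V(x)+V(x)\}<\infty$.
\end{enumerate}
\item[B1] $\Delta_n\to0$ in $\PP_{\xi_1,\xi_2}$-probability.
\end{description}

The following is Theorem 2.1 of \citet{AF10}.

\begin{theo}\label{theo:marginal}
Under A1 and B1,
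\[
\lim_{n\to\infty}\ \sup_{|f|\leq1}
\left|\PE_{\xi_1,\xi_2}[f(X_n)]-\pi(f)\right|=0\,.
\]
\end{theo}

\subsection{Strong law of large numbers}
Here A1 and B1 give way to the following conditions.

\begin{description}
\item[A2] There are a function $V:\Xset\to[1,\infty)$ and constants
$\alpha\in(0,1)$ and $b,c>0$ such that $P_\theta V\leq V-cV^{1-\alpha}+b$ for
every $\theta$.
\item[A3] There is a probability measure $\pi$ such that
$\lim_{N}\rho_N(d)=0$ for every $d\geq 1$.
\item[B2] For every $d\geq1$ and $\epsilon>0$,
\[
\lim_{n\to\infty}\ \sup_{l\geq0}\ \sup_{\{V\leq d\}\times\Theta}
\PP^{(l)}_{x,\theta}(\Delta_n\geq\epsilon)=0\,.
\]
\end{description}

\begin{theo}\label{theo:slln}
Under A2, A3 and B2, let $0\leq\beta<1-\alpha$ and
$f\in\mathcal{L}_{V^\beta}$. Then $\pi(|f|)<\infty$ and, for all initial
distributions $\xi_1,\xi_2$,
\[
\lim_{n\to\infty}\frac1n\sum_{k=1}^nf(X_k)=\pi(f)\qquad
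\PP_{\xi_1,\xi_2}\text{-a.s.}
\]
\end{theo}

The proof shows first that B2 forces
\begin{equation}\label{eq:waning}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n\Delta_k=0\qquad\text{a.s.}
\end{equation}
After that it uses neither B2 nor the Markov property of the pair
$(X_n,\theta_n)$. It therefore also yields

\begin{prop}\label{prop:waning}
Let $\{(X_n,\theta_n),n\geq0\}$ be any process that is adapted to a filtration
$\{\F_n,n\geq0\}$ and satisfies \eqref{eq:step} and \eqref{eq:waning}. Under A2
and A3, $n^{-1}\sum_{k=1}^nf(X_k)\to\pi(f)$ a.s.\ for every
$f\in\mathcal{L}_{V^\beta}$ with $0\leq\beta<1-\alpha$.
\end{prop}

\subsection{Discussion}

\subsubsection{On the assumptions}
Theorem 2.5 of \citet{AF10} has the conclusion of Theorem~\ref{theo:slln} and
assumes B2 together with:
\begin{enumerate}[(a)]
\item the drift inequality of A2, with $b\un_\Cset$ in place of $b$;
\item the convergence in A3, with $\|\cdot\|_{V^\beta}$ in place of
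$\|\cdot\|_\tv$;
\item a minorization $P_\theta(x,\cdot)\geq\varepsilon\un_\Cset(x)\nu(\cdot)$,
uniform in $\theta$;
\item $\xi_1(V)<\infty$.
\end{enumerate}
Clearly (a) implies A2, and (b) implies A3 because $V\geq1$. So
Theorem~\ref{theo:slln} contains their theorem. Conditions (c) and (d) play no
role below.

\subsubsection{Comparison with the literature}
The first strong laws for adaptive MCMC were proved with mixingales
\citep{HST01,AR05}. \citet{AM06} and \citet{FMP11} use the Poisson equation,
under a geometric drift condition and a summability condition on the
adaptation. \citet{LV24} give a concise account of this method for uniformly
ergodic kernels and bounded functions. Condition \eqref{eq:waning} is their
strong $1$-waning adaptation. \citet{CLR18} allow a polynomial drift when the
parameter is updated increasingly rarely, with restrictions on the drift
exponent and on the gaps between updates. We know of no proof of the strong law
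under (a)--(d) and B2 other than the original one.

Several ingredients of our proof are borrowed. Lemma~\ref{lem:freeze} is the
comparison with a frozen chain due to \citet{RR07}. We prove it by a
telescoping sum, as in \citet[Lemma 4.1]{AF10}. Lemma~\ref{lem:lag} is the
fixed-lag martingale argument that \citet{Br60} used for Markov chains on a
compact space. Truncation at a growing level goes back to Kolmogorov's strong
law. Concave transforms of a Lyapunov function are used by \citet{Ar16} to
prove almost sure tightness of the empirical measures of controlled diffusions.
We have not found Lemma~\ref{lem:tails} itself in the literature.

The contribution of this note is the proof of Theorem~\ref{theo:slln}. The
proof of Theorem~\ref{theo:marginal} involves no new idea. It combines
Lemma~\ref{lem:freeze} with a condensed form of the last-exit argument of
\citet[Lemma 4.11]{AF10}, which those authors use to recover a result of
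Y.~Bai.

\subsubsection{Comments on the methods of proof}
By Lemma~\ref{lem:freeze}, the forecast $\PE_k[f(X_{k+N})]$ of a bounded
function is close to $\pi(f)$ unless $N$ is too small, $V_k$ is large, or the
kernel is about to change appreciably. For Theorem~\ref{theo:marginal} we show
that the last two events have small probability. For Theorem~\ref{theo:slln} we
show that, along almost every path, they occur a small fraction of the time.
The limits are always taken in the same order: first the time, then the lag
$N$, then the level $d$. This is why no rate of convergence is needed and no
parameters have to be balanced against each other.

\section{Examples}\label{sec:examples}

\subsection{Uniformly ergodic kernels}
Suppose that $\|P_\theta^n(x,\cdot)-\pi\|_\tv\to0$ uniformly on
$\Xset\times\Theta$. Then A2 and A3 hold with $V\equiv1$ and $b=c=1$. In this
case Theorem~\ref{theo:slln} is the strong law for bounded functions that is
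stated separately in \citet[Proposition 2.6]{AF10}.

\subsection{Rare adaptation}
Suppose that the parameter is updated, by an arbitrary rule based on the past,
only at times $t_1<t_2<\cdots$ with $t_{j+1}-t_j\to\infty$, as in
\citet{CLR18}. Condition B2 may fail. However, $\Delta_k=0$ outside a set of
integers of density zero, so \eqref{eq:waning} holds. Under A2 and A3,
Proposition~\ref{prop:waning} gives the strong law for every $\alpha\in(0,1)$,
however slowly the gaps grow.

\section{Proofs of the results of Section~\ref{sec:results}}\label{sec:proofs}

Relations between random variables hold almost surely. We use Kronecker's lemma
in the following form: if $\sum_k y_k/k$ converges, then
$n^{-1}\sum_{k=1}^ny_k\to0$.

\subsection{Preliminary results}
The three lemmas below hold for any adapted process that satisfies
\eqref{eq:step}.

\subsubsection{Freezing the parameter}

\begin{lemma}\label{lem:freeze}
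For $|f|\leq1$, $k\geq0$, $N\geq1$ and $d\geq1$,
\begin{equation}\label{eq:freeze}
\left|\PE_k[f(X_{k+N})]-\pi(f)\right|\leq
\rho_N(d)+2\,\un_{\{V_k>d\}}+N\sum_{i=1}^N\PE_k[\Delta_{k+i}]\,.
\end{equation}
\end{lemma}

\begin{proof}
Set $u_j\eqdef P_{\theta_k}^{N-j}f(X_{k+j})$ for $0\leq j\leq N$. Then
$u_N=f(X_{k+N})$ and $|u_0-\pi(f)|\leq\rho_N(d)+2\,\un_{\{V_k>d\}}$. For $j<N$,
since $\theta_k$ is $\F_{k+j}$-measurable, \eqref{eq:step} gives
\[
\left|\PE_{k+j}[u_{j+1}]-u_j\right|
=\left|(P_{\theta_{k+j}}-P_{\theta_k})P_{\theta_k}^{N-j-1}f(X_{k+j})\right|
\leq D(\theta_{k+j},\theta_k)\leq\sum_{i=1}^N\Delta_{k+i}\,.
\]
Condition on $\F_k$ and sum over $j=0,\dots,N-1$.
\end{proof}

\subsubsection{Forecasts with a fixed lag}

\begin{lemma}\label{lem:lag}
Let $\{Y_k,k\geq1\}$ be adapted, with $|Y_k|\leq Ck^{1/3}$ for a constant $C$.
For every $j\geq1$,
\[
\lim_{n\to\infty}\frac1n\sum_{k=1}^n\left(Y_k-\PE_k[Y_{k+j}]\right)=0
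\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Write
\[
Y_k-\PE_k[Y_{k+j}]=(Y_k-Y_{k+j})+\sum_{i=1}^j\eta_{k,i}\,,\qquad
\eta_{k,i}\eqdef\PE_{k+i}[Y_{k+j}]-\PE_{k+i-1}[Y_{k+j}]\,.
\]
The sum of the first term over $k\leq n$ telescopes and is $O(n^{1/3})$. For
fixed $i$, the $\eta_{k,i}$, $k\geq1$, are martingale differences for
$\{\F_{k+i},k\geq0\}$, and $|\eta_{k,i}|\leq 2C(k+j)^{1/3}$. The martingale
$\sum_{k\leq n}\eta_{k,i}/k$ is thus bounded in $L^2$ and converges a.s. By
Kronecker's lemma, $n^{-1}\sum_{k=1}^n\eta_{k,i}\to0$ a.s.
\end{proof}

\subsubsection{Tails of the empirical measure}

\begin{lemma}\label{lem:tails}
Assume A2. Let $0\leq\beta<1-\alpha$, and set $\delta\eqdef1-\alpha-\beta$ and
$K\eqdef(b+1)/c$. For every $d\geq1$,
\[
\limsup_{n\to\infty}\frac1n\sum_{k=1}^nV_k^\beta\un_{\{V_k>d\}}
\leq Kd^{-\delta}\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Conditioning on the event $\{V_0\leq m\}\in\F_0$ preserves \eqref{eq:step}, and
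these events increase to the whole space. We may therefore assume that $V_0$ is
bounded. Then every $V_k$ is integrable, by A2. Since
$V_k^\beta=V_k^{-\delta}V_k^{1-\alpha}$,
\begin{equation}\label{eq:split}
V_k^\beta\un_{\{V_k>d\}}\leq
d^{-\delta}\,V_k^{1-\alpha}\un_{\{V_k\leq k^{1/3}\}}
+k^{-\delta/3}\,V_k^{1-\alpha}\,.
\end{equation}

For the first term, set $U_k\eqdef V_k\wedge k^{1/3}$. On
$\{V_k\leq k^{1/3}\}$ we have $U_k=V_k$, so A2 gives
$\PE_k[U_{k+1}]\leq\PE_k[V_{k+1}]\leq U_k-cV_k^{1-\alpha}+b$. On the complement
we have $U_{k+1}\leq(k+1)^{1/3}\leq U_k+1$. In both cases,
\[
c\,V_k^{1-\alpha}\un_{\{V_k\leq k^{1/3}\}}\leq U_k-\PE_k[U_{k+1}]+b+1\,.
\]
By Lemma~\ref{lem:lag}, the averages of $U_k-\PE_k[U_{k+1}]$ tend to $0$. Hence
the averages of the first term in \eqref{eq:split} have upper limit at most
$Kd^{-\delta}$.

For the second term, set $w_k\eqdef k^{-1-\delta/3}$. This sequence is
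decreasing and summable. By A2,
\[
c\,w_k\PE[V_k^{1-\alpha}]\leq w_k\PE[V_k]-w_{k+1}\PE[V_{k+1}]+bw_k\,.
\]
Summing over $k$ shows that $\sum_kw_kV_k^{1-\alpha}$ has finite expectation,
so it is finite a.s. By Kronecker's lemma, the averages of the second term in
\eqref{eq:split} tend to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:marginal}}
We first show that $\sup_n\PP(V_n>d)\to0$ as $d\to\infty$. Partition the sample
space according to the last visit to $\Cset$ before time $n$:
\begin{align*}
G_{k,n}&\eqdef\{X_k\in\Cset,\ X_i\notin\Cset\text{ for }k<i<n\}\,,
\qquad 0\leq k<n\,,\\
G_{-1,n}&\eqdef\{X_i\notin\Cset\text{ for }0\leq i<n\}\,.
\end{align*}
For $-1\leq k<n$, the event $G_{k,n+1}=G_{k,n}\cap\{X_n\notin\Cset\}$ belongs
to $\F_n$. So A1(iii) gives
$\PE_n[V_{n+1}\un_{G_{k,n+1}}]\leq V_n\un_{G_{k,n}}$, and by iteration
\[
\PE_0[V_n\un_{G_{-1,n}}]\leq V_0\,,\qquad
\PE[V_n\un_{G_{k,n}}]\leq\PE[V_{k+1}\un_{\{X_k\in\Cset\}}]\leq B
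\quad(0\leq k<n)\,.
\]
By A1(i) and the Markov property at time $k\geq0$, we also have
$\PP(G_{k,n})\leq R/\rate(n-k)$. Markov's inequality now yields
\[
\sup_n\PP(V_n>d)\leq\PE\left[1\wedge\frac{V_0}d\right]
+\sum_{j\geq1}\left(\frac R{\rate(j)}\wedge\frac Bd\right).
\]
The right-hand side tends to $0$ as $d\to\infty$, by dominated convergence.

Take expectations in \eqref{eq:freeze}. Since $\Delta_k\leq2$, B1 implies
$\PE[\Delta_k]\to0$. Hence
\[
\limsup_{n\to\infty}\sup_{|f|\leq1}\left|\PE[f(X_n)]-\pi(f)\right|
\leq\rho_N(d)+2\sup_n\PP(V_n>d)\,.
\]
By A1(ii), $\rho_N(d)\to0$ as $N\to\infty$. Let $N\to\infty$ and then
$d\to\infty$. \qed

\subsection{Proof of Theorem~\ref{theo:slln} and of
Proposition~\ref{prop:waning}}
For a real sequence $\{Y_k,k\geq1\}$, write
\[
\av{Y_k}\eqdef\limsup_{n\to\infty}\Big|\frac1n\sum_{k=1}^nY_k\Big|\,.
\]
This quantity is subadditive, and $\av{Y_k}\leq\av{Y'_k}$ whenever
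$|Y_k|\leq Y'_k$ for all $k$. By Lemma~\ref{lem:lag}, and by
Lemma~\ref{lem:tails} with $\beta=0$,
\begin{equation}\label{eq:rules}
\av{Y_k}=\av{\PE_k[Y_{k+j}]}\qquad\text{and}\qquad
\av{\un_{\{V_k>d\}}}\leq Kd^{\alpha-1}
\end{equation}
for every bounded adapted sequence $\{Y_k\}$ and all $j,d\geq1$. Below, $j$,
$N$ and $d$ are integers, so only countably many null sets are involved.

\medskip\noindent\emph{Step 1: B2 implies \eqref{eq:waning}.}
Set
$\epsilon_j(d)\eqdef\sup_l\sup_{\{V\leq d\}\times\Theta}
\PE^{(l)}_{x,\theta}[\Delta_j]$. By B2 and the bound $\Delta_j\leq2$, we have
$\epsilon_j(d)\to0$ as $j\to\infty$. By the Markov property,
\[
\PE_k[\Delta_{k+j}]=\PE^{(k)}_{X_k,\theta_k}[\Delta_j]
\leq\epsilon_j(d)+2\,\un_{\{V_k>d\}}\,.
\]
So \eqref{eq:rules} gives $\av{\Delta_k}\leq\epsilon_j(d)+2Kd^{\alpha-1}$.
Letting $j\to\infty$ and then $d\to\infty$, we get $\av{\Delta_k}=0$.

\medskip\noindent\emph{Step 2: bounded functions.}
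By scaling, assume $|f|\leq1$. By \eqref{eq:rules} and \eqref{eq:waning},
$\av{\PE_k[\Delta_{k+i}]}=\av{\Delta_k}=0$ for every $i\geq1$. Averaging
\eqref{eq:freeze} over $k$ therefore gives
\[
\av{f(X_k)-\pi(f)}=\av{\PE_k[f(X_{k+N})]-\pi(f)}
\leq\rho_N(d)+2Kd^{\alpha-1}\,.
\]
Letting $N\to\infty$ and then $d\to\infty$, we get $\av{f(X_k)-\pi(f)}=0$ by
A3.

\medskip\noindent\emph{Step 3: unbounded functions.}
By scaling, assume $|f|\leq V^\beta$. Step 2, applied to
$V^\beta\un_{\{V\leq d\}}$, and Lemma~\ref{lem:tails} at the level $1$ give
\[
\pi(V^\beta\un_{\{V\leq d\}})\leq\av{V_k^\beta}\leq1+K
\]
for every $d$. Hence $\pi(V^\beta)<\infty$. Now apply Step 2 to
$f\un_{\{V\leq d\}}$, and bound the remainder by Lemma~\ref{lem:tails}:
\[
\av{f(X_k)-\pi(f)}\leq Kd^{-\delta}+\pi(V^\beta\un_{\{V>d\}})\,.
\]
The right-hand side tends to $0$ as $d\to\infty$. This proves
Theorem~\ref{theo:slln}. Steps 2 and 3 use only \eqref{eq:step},
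\eqref{eq:waning}, A2 and A3, so they also prove
Proposition~\ref{prop:waning}. \qed

\begin{thebibliography}{10}

\bibitem[Andrieu and Moulines(2006)]{AM06}
\textsc{Andrieu, C.} and \textsc{Moulines, \'E.} (2006).
On the ergodicity properties of some adaptive MCMC algorithms.
\textit{Ann. Appl. Probab.} \textbf{16} 1462--1505.

\bibitem[Arapostathis(2016)]{Ar16}
\textsc{Arapostathis, A.} (2016).
Some new results on sample path optimality in ergodic control of diffusions.
arXiv:1605.03989.

\bibitem[Atchad\'e and Fort(2010)]{AF10}
\textsc{Atchad\'e, Y.} and \textsc{Fort, G.} (2010).
Limit theorems for some adaptive MCMC algorithms with subgeometric kernels.
\textit{Bernoulli} \textbf{16} 116--154. arXiv:0807.2952.

\bibitem[Atchad\'e and Rosenthal(2005)]{AR05}
\textsc{Atchad\'e, Y.~F.} and \textsc{Rosenthal, J.~S.} (2005).
On adaptive Markov chain Monte Carlo algorithms.
\textit{Bernoulli} \textbf{11} 815--828.

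\bibitem[Breiman(1960)]{Br60}
\textsc{Breiman, L.} (1960).
The strong law of large numbers for a class of Markov chains.
\textit{Ann. Math. Statist.} \textbf{31} 801--803.

\bibitem[Chimisov et~al.(2018)]{CLR18}
\textsc{Chimisov, C.}, \textsc{{\L}atuszy\'nski, K.} and
\textsc{Roberts, G.~O.} (2018).
Air Markov chain Monte Carlo. arXiv:1801.09309.

\bibitem[Fort et~al.(2011)]{FMP11}
\textsc{Fort, G.}, \textsc{Moulines, E.} and \textsc{Priouret, P.} (2011).
Convergence of adaptive and interacting Markov chain Monte Carlo algorithms.
\textit{Ann. Statist.} \textbf{39} 3262--3289.

\bibitem[Haario et~al.(2001)]{HST01}
\textsc{Haario, H.}, \textsc{Saksman, E.} and \textsc{Tamminen, J.} (2001).
An adaptive Metropolis algorithm.
\textit{Bernoulli} \textbf{7} 223--242.

\bibitem[Laitinen and Vihola(2024)]{LV24}
\textsc{Laitinen, P.} and \textsc{Vihola, M.} (2024).
An invitation to adaptive Markov chain Monte Carlo convergence theory.
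arXiv:2408.14903.

\bibitem[Roberts and Rosenthal(2007)]{RR07}
\textsc{Roberts, G.~O.} and \textsc{Rosenthal, J.~S.} (2007).
Coupling and ergodicity of adaptive Markov chain Monte Carlo algorithms.
\textit{J. Appl. Probab.} \textbf{44} 458--475.

\end{thebibliography}

\end{document}
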